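\documentclass[pra,twocolumn]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Twisting tensor and the fastest spin squeezing with a limited drive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fastest generation of spin squeezing by a general quadratic interaction of $N$ particles is determined for a linear drive of limited amplitude $\Omega$ and arbitrary time dependence. If $A\le B$ are the gaps between the eigenvalues of the twisting tensor, scaled by the particle number, the optimum long-time rate is $2\sqrt{(A+\Omega)(B-\Omega)}$ for $\Omega\le(B-A)/2$, and $A+B$ for stronger drives. In the limit of large $N$ a constant drive is optimal for every preparation time. Its Gaussian solution is proved to bound the exact quantum Fisher information and the inverse squeezing parameter at all times, up to a factor that never exceeds 2 and tends to 1 with growing $N$. Matching estimates give the minimum time needed for Heisenberg scaling at every drive strength. Pulses of the same mean amplitude can gain at most a constant factor.
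\end{abstract}

\maketitle

\section{Introduction}
Interactions that are quadratic in a collective spin turn coherent states into squeezed ones \cite{Kitagawa} and thereby improve interferometric sensitivity \cite{Wineland,Pezze}. Opatrn\'y described all such interactions by a twisting tensor, with one-axis twisting (OAT) and two-axis counter-twisting (TACT) as special cases \cite{Opatrny}. He found in the Gaussian approximation that the largest squeezing rate is set by the spread of the eigenvalues of the tensor, and that a rotation of suitable frequency maintains this rate. For OAT this is the twist-and-turn scheme at critical coupling \cite{Micheli,Muessel}, whose local optimality was studied in \cite{Sorelli,Munoz}. Other approaches use pulse sequences \cite{Liu,Hu,Carrasco}. The Gaussian dynamics is known in closed form for constant parameters \cite{Opatrny,Sorelli,Yu}, and has been related to classical instability for driven spins \cite{Lerose}. Rigorous limits exist for operator growth \cite{Yin} and for the time to prepare metrologically useful states \cite{Quispe}, and the optimal order $\ln N/N$ has been reached for Greenberger-Horne-Zeilinger encoding \cite{Shou}. These limits are expressed through the interaction strength and do not become stronger when the drive is weak. The optimum rotation frequency, however, is proportional to the particle number $N$ and need not be available.

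Here I solve the optimization problem for a drive of limited amplitude, allowing any time dependence and any motion of the state over the Bloch sphere. The optimum depends on all three eigenvalues of the tensor, and reduces to that of \cite{Opatrny} for strong drives. The main results are the bounds (\ref{bound2}) and (\ref{bound1}), which hold for the exact quantum dynamics at all times, and the matching estimates (\ref{attainF}) and (\ref{attainxi}). For OAT of strength $\chi$ and a drive amplitude $\chi\ll\Omega\ll N\chi$, they show that Heisenberg scaling takes the time $\ln(\Omega/\chi)/(2\sqrt{N\chi\Omega})$, which can exceed the earlier limits by a power of $N$.

Section \ref{secHam} sets up the equations of motion and Sec.~\ref{secPhys} explains the constraint on the drive. The Gaussian problem is solved in Sec.~\ref{secRate}. Section \ref{secFinite} carries the bound over to finite $N$, and Sec.~\ref{secAcc} sharpens its prefactor. Section \ref{secOpt} treats the optimum drive, the minimum time and pulses, and Sec.~\ref{secConcl} concludes.

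\section{Hamiltonian and exact equations of motion}
\label{secHam}
Let a spin $j=N/2$ start in an arbitrary spin coherent state $\psi$ and evolve for a time $T>0$ under
\begin{equation}
H=\omega_k(t)J_k+\chi_{kl}J_kJ_l ,
\label{Ham}
\end{equation}
with piecewise continuous $\vec\omega(t)$ and summation over repeated indices. Denote the final mean spin by $\vec{\cal J}$, the final variance tensor by $V$, and the variance along a unit vector $\vec u$ by $V_u$. The quantum Fisher information for the best rotation axis and the squeezing parameter \cite{Wineland} are
\begin{equation}
F=4\max_{\vec u}V_u,\qquad
\xi^2=\frac{N}{|\vec{\cal J}|^2}\min_{\vec u\perp\vec{\cal J}}V_u .
\end{equation}
The uncertainty relation gives $\xi^{-2}\le F/N$ \cite{Pezze}.

The antiunitary map $\vec J\to-\vec J$ turns solutions for $(\vec\omega,\chi)$ into solutions for $(\vec\omega,-\chi)$, preserves the set of coherent states, and leaves $F$ and $\xi$ unchanged. We may therefore label the principal axes of $\chi$ so that
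\begin{equation}
A\equiv(N+2)(\chi_z-\chi_y),\quad B\equiv(N+2)(\chi_x-\chi_z)
\end{equation}
obey $0\le A\le B$. We assume $B>0$ and put $\Delta=A+B$. OAT corresponds to $A=0$ and TACT to $A=B$.

Let $\eta=2/(N+2)$ and $\vec s=\eta\vec J$, so that $\vec s^{\,2}=1-\eta$. The Heisenberg equations read
\begin{equation}
\dot{\vec s}=\vec\omega\times\vec s+\tfrac12\Gamma(\vec s)\vec s,
\label{eom}
\end{equation}
where, with the factors in the order written,
\begin{equation}
\Gamma(\vec m)\vec v=
\begin{pmatrix}
-A(m_yv_z+m_zv_y)\\
-B(m_xv_z+m_zv_x)\\
\Delta(m_xv_y+m_yv_x)
\end{pmatrix}.
\label{Gamma}
\end{equation}
In components, $[\Gamma(\vec m)\vec v]_a=\Gamma_{abc}m_bv_c$. Let the unit vector $\vec n(t)$ solve the classical version of Eq.~(\ref{eom}), starting from the direction of $\psi$. Since $\Gamma(\vec s)\vec n=\Gamma(\vec n)\vec s$, the deviation $\vec X=\vec s-\vec n$ satisfies exactly
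\begin{equation}
\dot{\vec X}=L(\hat m)\vec X,\qquad \hat m=\tfrac12(\vec s+\vec n),
\label{Xeq}
\end{equation}
where $L(\vec m)\vec v=\vec\omega\times\vec v+\Gamma(\vec m)\vec v$.

The Gaussian approximation replaces $\hat m$ by $\vec n$. Call the resulting real $3\times3$ propagator $\Phi(t)$. It has unit determinant and conserves $\vec n\cdot\vec v$, so it maps the initial tangent plane of the sphere onto the current one and preserves area.

\section{Physical constraint}
\label{secPhys}
We restrict only two components of the drive,
\begin{equation}
\omega_\perp(t)\equiv\sqrt{\omega_y^2+\omega_z^2}\le\Omega ,
\label{constraint}
\end{equation}
and leave $\omega_x$ free. For OAT in a two-component condensate or a bosonic Josephson junction, $\omega_\perp$ is the Rabi frequency or tunneling rate, and $\omega_x$ is the detuning or tilt. Both the phase and the amplitude of the coupling may be modulated at will.

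In our notation the optimum frequency of \cite{Opatrny} is $\Omega_c=(B-A)/2$. Except for TACT it grows linearly with $N$, so that at fixed $\chi$ and $\Omega$ a large enough system has $\Omega<\Omega_c$. We will use
\begin{equation}
\begin{gathered}
\Omega_*=\min(\Omega,\Omega_c),\\
p=A+\Omega_*,\quad q=B-\Omega_*,\quad\lambda=\sqrt{pq}.
\end{gathered}
\end{equation}
Note that $A\le p\le q\le B$ and $p+q=\Delta$. Formulas with $\lambda=0$ are understood as limits.

\section{Squeezing rate}
\label{secRate}
Consider first the state at the pole, $\vec n=\vec e_z$, with the constant drive $\vec\omega=\Omega_*\vec e_z$. The Gaussian equations are $\dot v_x=-pv_y$ and $\dot v_y=-qv_x$. After reversing the sign of $v_y$, their propagator is
\begin{equation}
M(t)=\begin{pmatrix}\cosh\lambda t&(p/\lambda)\sinh\lambda t\\
(q/\lambda)\sinh\lambda t&\cosh\lambda t\end{pmatrix}.
\end{equation}
Exchanging the rows of $M(T)$ gives a symmetric matrix with determinant $-1$. Its eigenvalues are $\sigma$ and $-1/\sigma$, where $\sigma>1$ solves
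\begin{equation}
\sigma-\frac1\sigma=\frac{\Delta}{\lambda}\sinh\lambda T .
\label{sigma}
\end{equation}
Thus $M(T)$ has singular values $\sigma^{\pm1}$, and the Gaussian approximation gives $F/N=\xi^{-2}=\sigma^2$.

To show that nothing does better, we construct a time-dependent metric in which all admissible motions contract. This is the method of contraction analysis \cite{Lohmiller}. For a state fixed at the pole the problem is a planar switched system, whose largest Lyapunov exponent is known in general \cite{Agrachev}. We need a statement for finite times and for the whole Bloch ball.

The key inequality is the following. Let $G={\rm diag}(g_1,g_2,g_2)$ with $g_1\ge g_2>0$, and let $r>0$ satisfy $Br^2\ge A$. Then for all real $\vec v$ and all $|\vec m|\le1$,
\begin{equation}
2\vec v\cdot GL(\vec m)\vec v\le\left[K_0+(g_1-g_2)\omega_\perp\right]|\vec w|^2,
\label{key}
\end{equation}
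where $K_0=Ag_1+Bg_2$ and $\vec w=(v_x/\sqrt r,\sqrt r\,v_y,\sqrt r\,v_z)$.

To prove it, note that the drive contributes
\begin{equation}
2(g_1-g_2)v_x(\omega_yv_z-\omega_zv_y)\le(g_1-g_2)\omega_\perp|\vec w|^2 .
\end{equation}
By Eq.~(\ref{Gamma}), the twisting contributes
\begin{equation}
2K_0(\alpha m_xw_yw_z+\beta m_yw_xw_z-m_zw_xw_y),
\label{twist}
\end{equation}
with $\alpha=Ag_2/(rK_0)$ and $\beta=(\Delta g_2-Ag_1)/K_0$. We have $\alpha^2+\beta^2\le1$, because
\begin{align}
K_0^2(1-\beta^2)&=A(A+2B)(2g_1-g_2)g_2\nonumber\\
&\ge ABg_2^2\ge K_0^2\alpha^2 .
\end{align}
Writing $d=w_x^2-w_y^2$ and using $\alpha^2\le1-\beta^2$, we get
\begin{align}
&|\vec w|^4-4(\alpha^2w_y^2w_z^2+\beta^2w_x^2w_z^2+w_x^2w_y^2)\nonumber\\
&\qquad\ge d^2+w_z^4+2(1-2\beta^2)\,d\,w_z^2\ge0 .
\end{align}
By the Cauchy-Schwarz inequality in $\vec m$, expression (\ref{twist}) is at most $K_0|\vec w|^2$. This proves (\ref{key}).

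We now choose the metric as the ratio of an adjoint and a direct solution, as is customary for positive systems \cite{Rantzer}. The eigenvector $(x_0,y_0)$ belonging to $\sigma$ has positive components. Let $(x(t),y(t))$ be its image under $M(t)$. Then $\dot x=py$, $\dot y=qx$, $x(T)=\sigma y_0$ and $y(T)=\sigma x_0$. Define
\begin{equation}
g_1(t)=\frac{y(T-t)}{\sigma x(t)},\quad
g_2(t)=\frac{x(T-t)}{\sigma y(t)},\quad
r(t)=\frac{x(t)}{y(t)} .
\label{metric}
\end{equation}
It follows that $G(0)=1$, $G(T)=\sigma^{-2}$, and
\begin{equation}
\dot g_1=-K/r,\quad\dot g_2=-Kr,\quad K=pg_1+qg_2 .
\label{gdot}
\end{equation}
In particular, both functions decrease from 1 to $\sigma^{-2}$.

It remains to check the conditions of (\ref{key}). The ratio obeys $\dot r=p-qr^2$ and cannot cross the equilibrium $r_*=\sqrt{p/q}\le1$. As $r(0)r(T)=1$, we have $r\ge r_*$ throughout, and so $Br^2\ge A$. Moreover, $r$ is nonincreasing, so $d\ln r/dt=p/r-qr$ is nondecreasing and $\ln r$ is convex. Therefore $g_2/g_1=r(t)r(T-t)\le r(0)r(T)=1$. Altogether,
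\begin{equation}
g_2\le g_1,\qquad Ag_1\le Bg_2 .
\label{order}
\end{equation}
If $\Omega\ge\Omega_c$, then $r=1$ and $g_1=g_2$. Hence in all cases the square bracket in (\ref{key}) is at most $K$. Equation (\ref{gdot}) gives $\vec v\cdot\dot G\vec v=-K|\vec w|^2$, and we arrive at
\begin{equation}
S(\vec m)\equiv\dot G+GL(\vec m)+L(\vec m)^{\sf T}G\le0
\label{LMI}
\end{equation}
for all $|\vec m|\le1$ and all drives obeying (\ref{constraint}).

Thus $\vec v\cdot G\vec v$ never grows, and $|\Phi(T)\vec v|\le\sigma|\vec v|$ along every trajectory. In the Gaussian approximation the constant drive is exactly optimal for every $T$. The optimum long-time rate, $Q=\lim_{T\to\infty}T^{-1}\ln\sigma^2$, is
\begin{equation}
Q=\begin{cases}2\sqrt{(A+\Omega)(B-\Omega)},&\Omega\le\Omega_c,\\
A+B,&\Omega\ge\Omega_c.\end{cases}
\label{rate}
\end{equation}
The second line is the rate of \cite{Opatrny}.

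\section{Bound for finite particle number}
\label{secFinite}
In the spirit of \cite{Golse}, we follow the second moment of the deviation from the classical trajectory. The spin operators have the coherent-state representation \cite{Lieb}
\begin{equation}
\vec s=\int\vec\nu\,dP(\vec\nu),\qquad
dP=\frac{N+1}{4\pi}|\vec\nu\rangle\langle\vec\nu|\,d^2\nu ,
\end{equation}
where $\vec\nu$ runs over the unit sphere and $\int dP=1$. This is the reason for scaling with $N+2$. The same representation holds in the Heisenberg picture, with $dP$ conjugated by the evolution operator. Since $S$ is affine in its argument, Eq.~(\ref{LMI}) implies the operator inequality
\begin{equation}
S(\hat m)=\int S\!\left(\frac{\vec\nu+\vec n}{2}\right)\otimes dP(\vec\nu)\le0 .
\label{opLMI}
\end{equation}

For an array $Y_{ab\ldots}$ of Hilbert-space vectors define
\begin{equation}
\|Y\|_t^2=\sum_{a,b,\ldots}g_ag_b\cdots\|Y_{ab\ldots}\|^2,
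\end{equation}
with $(g_x,g_y,g_z)=(g_1,g_2,g_2)$ taken at time $t$. Suppose that $\dot Y$ is the sum of a source $R$ and of $L$ acting on each index of $Y$ in turn. Here $L$ may be either $L(\hat m)$, standing to the left of $Y$, or $L(\vec n)$. Applying (\ref{opLMI}) or (\ref{LMI}) to each index gives
\begin{equation}
\|Y(t)\|_t\le\|Y(0)\|_0+\int_0^t\|R(t')\|_{t'}\,dt' .
\label{duhamel}
\end{equation}

Let $N_e=j-\vec n\cdot\vec J$ count the excitations above the coherent state $\vec n$. Then
\begin{equation}
\vec X^2=\eta(1+2N_e).
\label{X2}
\end{equation}
By Eq.~(\ref{Xeq}) the array $Z_a=X_a(t)\psi$ has no source, so $\|Z\|_t$ is nonincreasing from its initial value $\sqrt\eta$. At the final time this means
\begin{equation}
1+2\langle N_e\rangle\le\sigma^2 .
\label{depletion}
\end{equation}
Moreover,
\begin{equation}
\tr V\le j(j+1)-(j-\langle N_e\rangle)^2\le j(1+2\langle N_e\rangle).
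\label{trV}
\end{equation}
Since $F\le4\tr V$, we obtain for every $N$, every $T$ and every admissible drive
\begin{equation}
\xi^{-2}\le F/N\le2\sigma^2 .
\label{bound2}
\end{equation}
No assumption on the shape of the evolving state has been made.

\section{Accuracy of the Gaussian solution}
\label{secAcc}
To remove the factor 2, and to see when the bound is reached, we need higher moments. From now on $C$ denotes numerical constants that may change from line to line. They are independent of $N$, $T$, $\chi$, $\Omega$, the drive and the initial direction.

We start with an integral of the metric. From $r(0)\ge r_*$ we get $x(t)\le x_0e^{\lambda t}$. Also $y(t)\ge x_0(q/\lambda)\sinh\lambda t$, $\sigma\ge(\Delta/\lambda)\sinh\lambda T$ and $\Delta\le2q$. Hence
\begin{equation}
\Delta^2g_2(t)\le\frac{8\lambda^2}{(1-e^{-2\lambda T})(e^{2\lambda t}-1)} ,
\end{equation}
and integration yields
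\begin{equation}
\int_0^T\!\Delta\sqrt{g_2}\,dt\le
\frac{\sqrt8\,\arccos e^{-\lambda T}}{\sqrt{1-e^{-2\lambda T}}}\le\pi\sqrt2 .
\label{integral}
\end{equation}

Next, Eq.~(\ref{Gamma}) and $Ag_1\le Bg_2$ give, term by term,
\begin{equation}
\|\Gamma_{abc}Y_{bc}\|_t^2\le\frac{2\Delta^2}{g_1}\|Y\|_t^2
\label{Gbound}
\end{equation}
for any array $Y$. Write $L=L(\hat m)$, so that $[X_a,L_{bc}]=\frac12\Gamma_{bdc}[s_a,s_d]$. This commutator involves only $a\ne d$, for which $g_ag_d\le g_1g_2$. For any vector $\phi$ we have $\sum_{a,d}\|[s_a,s_d]\phi\|^2\le2\eta^2\|\phi\|^2$, and the corresponding sum of double commutators is at most $4\eta^4\|\phi\|^2$. With (\ref{Gbound}) and $g_a\le1$, this gives for any array $W_c$
\begin{align}
\big\|[X_a,L_{bc}]W_c\big\|_t&\le\eta\Delta\sqrt{g_2}\,\|W\|_t,\label{comm1}\\
\big\|[X_a,[X_b,L_{cd}]]W_d\big\|_t&\le\sqrt2\,\eta^2\Delta\sqrt{g_2}\,\|W\|_t.\label{comm2}
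\end{align}

Consider $Y^{(2)}_{ab}=X_aX_b\psi$ and $Y^{(3)}_{abc}=X_aX_bX_c\psi$. Each $X_a$ changes $N_e$ by at most one, so by Eq.~(\ref{X2}) their initial squared norms are at most $3\eta^2$ and $15\eta^3$. Differentiating and moving $L$ to the left produces the sources
\begin{align}
R^{(2)}_{ab}&=[X_a,L_{bd}]Z_d,\\
R^{(3)}_{abc}&=[X_a,L_{bd}]Y^{(2)}_{dc}+[X_a,L_{cd}]Y^{(2)}_{bd}\nonumber\\
&\quad+[X_b,L_{cd}]Y^{(2)}_{ad}+[X_a,[X_b,L_{cd}]]Z_d .
\end{align}
Using (\ref{duhamel}), (\ref{integral}), (\ref{comm1}) and (\ref{comm2}), first for $Y^{(2)}$ and then for $Y^{(3)}$, we find
\begin{equation}
\|Y^{(2)}\|_t\le C\eta,\qquad\|Y^{(3)}\|_t\le C\eta^{3/2}.
\label{moments}
\end{equation}

The error of the Gaussian solution, $E=Z-\Phi Z(0)$, starts from zero and obeys
\begin{equation}
\dot E_a=L_{ab}(\vec n)E_b+\tfrac12\Gamma_{abc}Y^{(2)}_{bc}.
\label{Eeq}
\end{equation}
For $t'\le t$ we have $g_1(t')^{-1/2}\le\sqrt{g_2(t')}/g_2(t)$. Equations (\ref{duhamel}), (\ref{integral}), (\ref{Gbound}) and (\ref{moments}) therefore give
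\begin{equation}
\|E(t)\|_t\le C\eta/g_2(t).
\label{Ebound}
\end{equation}
The standard deviation $V_u^{1/2}$ is $\eta^{-1}$ times the norm of the part of $u_aZ_a(T)$ orthogonal to $\psi$. If $\Pi$ projects on the initial tangent plane, it follows that
\begin{equation}
\left|\sqrt{4V_u/N}-|\Pi\Phi(T)^{\sf T}\vec u|\right|\le\frac{2\|u_aE_a(T)\|}{\eta\sqrt N}.
\label{Vu}
\end{equation}

We can now improve (\ref{bound2}). If $\sigma^2\le N^{1/4}$, Eqs.~(\ref{Ebound}) and (\ref{Vu}) give
\begin{equation}
\sqrt{F/N}\le\sigma+C\sigma^3/\sqrt N\le\sigma(1+CN^{-1/4}).
\end{equation}
Otherwise choose the time $t_1$ at which $g_2=N^{-1/4}$. Let $\vec e_1,\vec e_2$ be an orthonormal basis of the initial tangent plane. The Gram matrix of $\Phi(t_1)\vec e_1$ and $\Phi(t_1)\vec e_2$ in the metric $G(t_1)$ has eigenvalues $\mu_1,\mu_2\le1$ by (\ref{LMI}). Area preservation gives $\mu_1\mu_2\le g_1g_2\le N^{-1/4}$, and so $\mu_1+\mu_2\le1+N^{-1/4}$. The longitudinal component of $Z(0)$ is $-\eta\psi$, and the transverse components are orthogonal to $\psi$ and isotropic with variance $\eta^2N/4$. Hence
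\begin{equation}
\|\Phi(t_1)Z(0)\|_{t_1}^2\le\eta^2\left[\frac N4\left(1+N^{-1/4}\right)+1\right],
\end{equation}
while $\|E(t_1)\|_{t_1}\le C\eta N^{1/4}$. Finally,
\begin{equation}
F\le4\eta^{-2}\sigma^2\|Z(T)\|_T^2\le4\eta^{-2}\sigma^2\|Z(t_1)\|_{t_1}^2 .
\end{equation}
In both cases we conclude that, for every $T$ and every admissible drive,
\begin{equation}
\xi^{-2}\le F/N\le\left(1+CN^{-1/4}\right)\sigma^2 .
\label{bound1}
\end{equation}

\section{Optimum rotation}
\label{secOpt}
Return to the state at the pole with $\vec\omega=\Omega_*\vec e_z$. Now $L(\vec n)$ does not couple $E_x$ and $E_y$ to $E_z$. Their sources in Eq.~(\ref{Eeq}) are $-\frac12A\{X_y,X_z\}\psi$ and $-\frac12B\{X_x,X_z\}\psi$. These are in fact of third order, because $X_z=-(\vec X^2+\eta)/2$. By Eq.~(\ref{moments}),
\begin{equation}
\|\{X_a,X_z\}\psi\|\le\frac{C\eta^{3/2}}{g_2\sqrt{g_a}} .
\end{equation}
In view of (\ref{order}), the weighted norm of the transverse source is at most $C\eta^{3/2}\Delta/\sqrt{g_1g_2}$. Definition (\ref{metric}) gives $g_1(t)g_2(T-t)=\sigma^{-2}$, so that $1/\sqrt{g_1g_2}\le\sigma^2\sqrt{g_2(T-t)}$. Equations (\ref{duhamel}) and (\ref{integral}) then give $\|E_{x,y}(T)\|\le C\sigma^3\eta^{3/2}$. For transverse $\vec u$ the right-hand side of (\ref{Vu}) is thus at most $C\sigma^3/N$.

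Choosing $\vec u$ along the stretched axis, we get
\begin{equation}
F/N\ge\sigma^2\left(1-C\sigma^2/N\right).
\label{attainF}
\end{equation}
The mean spin stays along $z$, by the symmetry under a $\pi$ rotation about this axis, and ${\cal J}_z\ge(N-\sigma^2)/2$ by (\ref{depletion}). Choosing $\vec u$ along the squeezed axis, we get for $\sigma^4\le N/2$
\begin{equation}
\xi^2\le\sigma^{-2}\left(1+C\sigma^4/N\right).
\label{attainxi}
\end{equation}
Comparison with (\ref{bound1}) shows that the constant drive is asymptotically optimal, including the prefactor, for $F\ll N^2$ and for $\xi^2\gg N^{-1/2}$. This holds uniformly in the twisting tensor and the drive strength.

Let $T_{\min}$ be the shortest time in which some admissible drive and some coherent initial state give $F/N\ge{\cal G}$. Inverting Eq.~(\ref{sigma}) defines
\begin{equation}
T_0({\cal G})=\frac1\lambda\arsinh\left[\frac\lambda\Delta\left({\cal G}^{1/2}-{\cal G}^{-1/2}\right)\right].
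\end{equation}
By (\ref{bound2}) and (\ref{attainF}) there is a numerical constant $c>0$ such that
\begin{equation}
T_0({\cal G}/2)\le T_{\min}\le T_0(2{\cal G})\quad\text{for }2\le{\cal G}\le cN .
\label{Tmin}
\end{equation}
For $1\ll{\cal G}\ll N$, Eq.~(\ref{bound1}) and the concavity of $\arsinh$ sharpen this to $T_{\min}/T_0({\cal G})\to1$.

As an example take OAT of strength $\chi$, so that $A=0$ and $B=(N+2)\chi$, and aim at the Heisenberg scaling $F=cN^2$. For $\Omega\le\chi$ the minimum time is of order $1/(\chi\sqrt N)$, as without any drive. For $\chi\le\Omega\le B/2$, Eq.~(\ref{Tmin}) gives
\begin{equation}
T_{\min}=\frac{\ln(\Omega/\chi)+O(1)}{2\sqrt{\Omega(B-\Omega)}} .
\label{TOAT}
\end{equation}
At $\Omega=B/2$ this becomes the familiar $\ln N/(N\chi)$, and a stronger drive changes it by at most $O(1/(N\chi))$. For $\Omega=\chi N^\gamma$ with $0<\gamma<1$, the minimum time is longer by the factor $\gamma N^{(1-\gamma)/2}/2$.

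One might hope to do better by concentrating the available rotation into strong pulses. Let us therefore replace (\ref{constraint}) by
\begin{equation}
\frac1T\int_0^T\omega_\perp\,dt\le\Omega<\Omega_c .
\label{mean}
\end{equation}
Take a constant $\rho$ with $1\le\rho\le\sqrt{q/p}$, and use (\ref{key}) with $r=1/\rho$ and $G=e^{-2\varphi}{\rm diag}(\rho^2,1,1)$, where $\varphi(0)=0$ and
\begin{equation}
2\dot\varphi=(A+\omega_\perp)\rho+(B-\omega_\perp)/\rho .
\end{equation}
Then (\ref{LMI}) holds again. The argument leading to (\ref{depletion}) applies with $\sigma$ replaced by
\begin{equation}
\sigma_\rho=\rho\exp\left[(p\rho+q/\rho)T/2\right].
\end{equation}
There are three cases. For $\lambda T\ge1$, the choice $\rho=q/\lambda$ gives $\sigma_\rho\le2\sigma/(1-e^{-2})<e\sigma$. For $\lambda T<1\le qT$, the choice $\rho=qT$ gives $\sigma_\rho\le eqT\le e\sigma$. For $qT<1$, the choice $\rho=1$ gives $\sigma_\rho\le e$. By (\ref{trV}), every drive obeying (\ref{mean}) satisfies
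\begin{equation}
\xi^{-2}\le F/N\le2e^2\sigma^2 .
\label{pulses}
\end{equation}
Instantaneous pulses are included as a limit, and they cannot improve the rate (\ref{rate}).

For OAT this also fixes the total rotation angle $\int\omega_\perp dt$ needed to reach $F=cN^2$ within the time $\tau\ln N/(N\chi)$, where $\tau>1$. An angle $\theta\ln N$ with fixed $0<\theta\le\tau/2$ corresponds to $\sigma^2=N^{2\sqrt{\theta(\tau-\theta)}+o(1)}$. By (\ref{pulses}) and (\ref{attainF}), the minimum angle is $[\tau-\sqrt{\tau^2-1}+o(1)](\ln N)/2$.

\section{Conclusion}
\label{secConcl}
The spread of the eigenvalues of the twisting tensor gives the optimum squeezing rate only if the drive can reach $\Omega_c$. For weaker drives the optimum is given by Eqs.~(\ref{sigma}) and (\ref{rate}), and the middle eigenvalue matters as well. The best strategy is to place the state on the middle axis and to apply a constant rotation about it. Moving the state over the Bloch sphere, modulating the drive and passing through non-Gaussian states bring no gain to leading order in $N$.

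The upper bounds hold at all times, but they have been matched only in a certain range. For the Fisher information this range extends to a fixed fraction of the Heisenberg limit, with a constant $c$ that has not been optimized. For the squeezing parameter it ends at $\xi^2\sim N^{-1/2}$, and I have not shown that a limited drive can follow the bound beyond that point. Losses, decoherence and inhomogeneous couplings are not included.

\end{document}
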